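\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ao}{\mathring A}
\newcommand{\Rp}{Rm^{\perp}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Clifford Tori and Optimal Pinching by Normal Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in codimension two and dimension $n\ge24$ mean curvature flow preserves the condition $|A|^2+|\Rp|\le\frac2n|H|^2$, and that under this condition every singularity is a round cylinder unless the submanifold is a product of two spheres. The constant is optimal. The corresponding conjecture of Baker and Nguyen for surfaces is shown to be false. In any codimension, three-manifolds with $|A|^2+\frac14|\Rp|<\frac12|H|^2$ contract to round points, and $\frac12$ is again optimal.
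\end{abstract}

\maketitle

\section{Introduction}

We study the mean curvature flow of closed connected submanifolds $\Sigma^n$ immersed in $\R^{n+q}$. Extending Huisken's theorem \cite{H84}, Andrews and Baker \cite{AB} showed that $|A|^2<c|H|^2$ is preserved for $c\le\frac4{3n}$, and that it leads to a round point if also $c\le\frac1{n-1}$. A theory of singularities and surgery has since been built on this condition by Nguyen, Naff and Lynch \cite{Ng,Na,LN1,LN2}, with recent refinements in \cite{Ly,Ru,NV}. All of it stays within the range $c\le\frac4{3n}$, which is dictated by the reaction terms. Chow \cite{Ch} has recently developed a different approach through tensorial pinching cones.

The geometric obstruction lies further out. The Clifford tori
\[
\Sp^a(\sqrt{2a})\times\Sp^b(\sqrt{2b})\subset\R^{n+2},\qquad a+b=n,
\]
shrink homothetically, have flat normal bundle, and satisfy $|A|^2=\frac2n|H|^2$. Baker and Nguyen \cite{BN} proposed closing the gap by adding the normal curvature $\Rp$ to the pinching condition. For surfaces in $\R^4$ they reached the constant $\frac{29}{40}$. They observed that the reaction terms allow $|A|^2+|\Rp|\le|H|^2$, and conjectured that the Clifford torus is the true obstruction.

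We show that this picture is correct in high dimensions and fails for surfaces. Let $T$ be the maximal time of existence. We say that the flow has \emph{cylindrical singularities} if every sequence of parabolic dilations about a point $(x_0,T)$, with factors tending to infinity, has a subsequence which converges smoothly on compact subsets of $\R^{n+q}\times(-\infty,0)$ to finitely many static planes and shrinking round cylinders $\Sp^{n-k}\times\R^k$, at least one cylinder being present when $x_0$ is a singular point. The sphere is the case $k=0$. Several sheets may occur because $\Sigma$ is only immersed.

\begin{theorem}\label{main}
Let $n\ge24$, and suppose $F_0:\Sigma^n\to\R^{n+2}$ satisfies $|H|>0$ and
\begin{equation}\label{opt}
|A|^2+|\Rp|\le\frac2n|H|^2 .
\end{equation}
Then either $F_0$ covers a product of two round spheres, or \eqref{opt} holds strictly for all $t\in(0,T)$ and the flow has cylindrical singularities with $k<n/2$.
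\end{theorem}

The Clifford tori show that $\frac2n$ cannot be increased, whatever multiple of $|\Rp|$ is used. The theorem applies in particular to initial data with flat normal bundle and $|A|^2<\frac2n|H|^2$, although flatness of the normal bundle is not preserved \cite{Ku}.

Condition \eqref{opt} is one end of a family whose other end is the condition of Andrews and Baker. Call $(\gamma,c)$ \emph{admissible} if $n\ge2$,
\begin{equation}\label{adm}
0\le\gamma\le1,\qquad \frac1n<c\le\frac{4+2\gamma}{3n},
\end{equation}
and one of the following holds:
\[
\text{(a)}\quad (n+2)c+\gamma\sqrt{2-2/n}\le3;\qquad\qquad\text{(b)}\quad q=2\ \text{ and }\ n\ge24 .
\]

\begin{theorem}\label{general}
Let $(\gamma,c)$ be admissible, and suppose $F_0:\Sigma^n\to\R^{n+q}$ satisfies
\begin{equation}\label{pinch}
|A|^2+\gamma|\Rp|<c|H|^2 .
\end{equation}
Then \eqref{pinch} holds on $[0,T)$, and the flow has cylindrical singularities with $\frac1{n-k}<c$. If $c\le\frac1{n-1}$, the flow contracts to a round point.
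\end{theorem}

Case (a) places no restriction on the codimension, and for large $n$ it allows $c=1.86/n$. It also reaches the optimal constants for round points and for necks in the dimensions $3$ and $5,6,7$, where these exceed $\frac4{3n}$.

\begin{corollary}\label{cor}
Let the codimension be arbitrary.
\begin{enumerate}
\item If $n=3$ and $|A|^2+\frac14|\Rp|<\frac12|H|^2$, the flow contracts to a round point.
\item If $n=5,6,7$ and $|A|^2+\gamma|\Rp|<\frac1{n-2}|H|^2$, with $\gamma=\frac12,\frac14,\frac1{10}$ respectively, the flow has cylindrical singularities with $k\le1$.
\end{enumerate}
The constants $\frac12$ and $\frac1{n-2}$ cannot be increased, for any coefficient of $|\Rp|$.
\end{corollary}

For surfaces in $\R^4$ we have $|\Rp|=2|K^\perp|$ and $|H|^2-|A|^2=2K$. The next result therefore disproves the conjecture in \cite{BN}, for every choice of $\gamma$.

\begin{theorem}\label{counter}
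For every $\delta>0$ there is a smooth isometric immersion of the unit sphere $\Sp^2$ into $\R^4$ with $K^\perp\equiv0$ whose mean curvature flow becomes singular at a time $T\le\delta$, while its diameter stays at least $\frac12$. This immersion satisfies $|A|^2\le c|H|^2$ for some $c<1$.
\end{theorem}

The proofs rest on writing $|\Rp|$ as a maximum of quadratic forms in $A$. The DDVV inequality bounds each of these forms by the metric, and this yields the exact range \eqref{adm} for the reaction terms in all dimensions and codimensions. Near the optimal cone \eqref{opt} the gradient terms are indefinite. In codimension two we recover their sign from the vanishing of the first derivative at a maximum point. Integral estimates are not needed.

We do not decide whether Theorem \ref{main} holds for $3\le n\le23$ or $q\ge3$, and the bound $24$ is not optimised. Nor do we decide whether the normal curvature can be omitted from the hypothesis of Corollary \ref{cor}.

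\section{Notation and preliminary results}

We use the space-time connections of \cite{AB}, and write $A_\alpha$ for the symmetric matrices of $A$ in an orthonormal normal frame. Norms are summed over all indices. Let $G$ be the endomorphism of the normal bundle with entries $G_{\alpha\beta}=\ip{A_\alpha}{A_\beta}$, and put $(\mathcal CA)_\alpha=\sum_\beta[A_\beta,[A_\beta,A_\alpha]]$. The evolution equations of \cite{AB} read
\begin{equation}\label{evol}
\nabla_tA=\Delta A+GA+\mathcal CA,\qquad \nabla_tH=\Delta H+GH,
\end{equation}
and $(\nabla_t-\Delta)\nabla^lA=\sum_{i+j+k=l}\nabla^iA*\nabla^jA*\nabla^kA$. The maximal time $T$ is finite, the curvature is unbounded as $t\to T$, and $|\nabla A|^2\ge\frac3{n+2}|\nabla H|^2$.

For normal-valued symmetric tensors $B,B'$ define
\[
\Omega(B,B')^{\alpha\beta}=\tfrac12\big([B_\alpha,B'_\beta]+[B'_\alpha,B_\beta]\big),\qquad \Omega(B)=\Omega(B,B).
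\]
The Ricci equation gives $\Rp=\Omega(A)=\Omega(\Ao)$. We use two matrix inequalities:
\begin{equation}\label{ddvv}
|[B_\alpha,B_\beta]|^2\le2|B_\alpha|^2|B_\beta|^2,\qquad |\Omega(B)|\le|B|^2 .
\end{equation}
The first is due to Chern, do Carmo and Kobayashi \cite{CCK}. The second is the DDVV inequality, proved by Ge and Tang \cite{GT} and by Lu \cite{Lu}.

Let $\rho_{x_0,t_0}=(4\pi(t_0-t))^{-n/2}e^{-|x-x_0|^2/4(t_0-t)}$. Huisken's monotonicity formula \cite{H90} states that, for any smooth function $\chi$,
\begin{equation}\label{mono}
\frac d{dt}\int\chi\,\rho_{x_0,t_0}=\int\Big(\heat\chi-\chi\Big|H+\frac{(x-x_0)^\perp}{2(t_0-t)}\Big|^2\Big)\rho_{x_0,t_0}.
\end{equation}
In particular all the integrals $\int\rho_{x_0,t_0}$ are bounded by a constant $\Lambda$ depending only on $F_0$.

The next estimate follows the method of Huisken and Sinestrari \cite{HS}, adapted to higher codimension in \cite{Ng,LN1}. We include the proof because we need it without any sign condition on the reaction terms.

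\begin{proposition}\label{deriv}
Suppose that $|H|>0$ and $|A|^2\le c_0|H|^2$ on $\Sigma\times[0,t_1)$, where $c_0<\frac3{n+2}$. Then, with $C$ depending only on $F_0$ and $c_0$,
\[
|\nabla A|\le C|H|^2,\qquad|\nabla^2A|\le C|H|^3,\qquad\big|\partial_t|H|^{-2}\big|\le C .
\]
\end{proposition}

\begin{proof}
Choose $c'\in(c_0,\frac3{n+2})$. The function $f=c'|H|^2-|A|^2$ is comparable to $|H|^2$, and $\heat f\ge\epsilon|\nabla A|^2-C|H|^4$ for some $\epsilon>0$. Where $\nabla A\ne0$ we have $\heat|\nabla A|\le C|H|^2|\nabla A|$. So $P=|\nabla A|/f$ satisfies
\[
\heat P\le2\ip{\nabla\log f}{\nabla P}+fP\,(C-\epsilon P^2),
\]
and is bounded by the maximum principle.

Now let $Q_l=|\nabla^lA|^2/|H|^{2l+2}$. Since $Q_1\le C$, the evolution equations give
\begin{gather*}
\heat Q_1\le|H|^2(C-Q_2),\qquad \heat Q_2\le|H|^2(C+CQ_2-Q_3),\\
|\nabla Q_1||\nabla Q_2|\le C|H|^2(1+Q_2)\big(\sqrt{Q_2}+\sqrt{Q_3}\big).
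\end{gather*}
For a large constant $N$ it follows that $\heat\big((N+Q_1)Q_2\big)\le|H|^2(C-\frac12Q_2^2)$. Thus $Q_2$ is bounded. The last estimate follows from \eqref{evol}.
\end{proof}

\section{Evolution of normal curvature}

Fix $\gamma\in[0,1]$. Where $H\ne0$ we consider the ratio
\[
\varrho=\frac{|A|^2+\gamma|\Rp|}{|H|^2}.
\]
Let $\Theta$ be a tensor with the symmetries of $\Rp$ and $|\Theta|\le1$. Define self-adjoint operators $\hat\Theta$ and $L$ by
\[
\ip{\hat\Theta B}{B'}=\ip\Theta{\Omega(B,B')},\qquad L=\mathrm{Id}+\gamma\hat\Theta .
\]
The operator $\hat\Theta$ annihilates multiples of the metric $g$. By \eqref{ddvv} its norm is at most $1$, so
\begin{equation}\label{Lpos}
L\ge1-\gamma\ge0 .
\end{equation}
We have $\varrho=\max_\Theta\varrho_\Theta$, where $\varrho_\Theta=\ip{LA}A/|H|^2$.

At a given point of space-time take $\Theta=\Rp/|\Rp|$, or $\Theta=0$ if $\Rp=0$. Extend $\Theta$ by parallel transport, first along radial geodesics and then in time. Then $\varrho_\Theta$ is smooth and touches $\varrho$ from below, and $\nabla\Theta$, $\Delta\Theta$ and $\nabla_t\Theta$ vanish at the point. Derivatives of $\varrho$ will always mean those of this barrier at the point of contact. The weak and strong maximum principles hold for differential inequalities in this sense \cite{Ca}. From \eqref{evol} we obtain
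\begin{equation}\label{rhoevol}
\heat\varrho=2\ip{\nabla\log|H|^2}{\nabla\varrho}+\frac2{|H|^2}(\mathcal R-\mathcal Q),
\end{equation}
where the reaction and gradient terms are
\[
\mathcal R=\ip{LA}{GA+\mathcal CA}-\varrho\ip H{GH},\qquad
\mathcal Q=\sum_k\ip{L\nabla_kA}{\nabla_kA}-\varrho|\nabla H|^2 .
\]

Let $\nu=H/|H|$, and write
\[
\mu=\tfrac1n|H|^2,\quad S=|\Ao|^2,\quad u=|\Ao_\nu|^2,\quad y=S-u,\quad w=|\Rp|,\quad\kappa=n\varrho-1 .
\]
Thus $y$ is the squared length of the part of $A$ orthogonal to $H$, and
\begin{equation}\label{kappa}
S+\gamma w=\kappa\mu .
\end{equation}

\begin{proposition}\label{reaction}
In every dimension and codimension,
\[
\mathcal R\le-\Big(1-\frac{3\kappa}{1+2\gamma}\Big)\,\mu\Big(y+\frac{\gamma w}2\Big).
\]
In particular $\mathcal R\le0$ whenever $\varrho\le\frac{4+2\gamma}{3n}$.
\end{proposition}

\begin{proof}
For every $B$ we have
\[
\ip{\mathcal CA}B=\sum_{\alpha,\beta}\ip{[A_\beta,A_\alpha]}{[A_\beta,B_\alpha]}=\ip{\Rp}{\Omega(A,B)} .
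\]
So $\mathcal CA=w\hat\Theta\Ao$, and therefore
\[
\ip A{\mathcal CA}=w^2,\qquad\ip{\hat\Theta A}{\mathcal CA}=w|\hat\Theta\Ao|^2\le wS .
\]
In a normal frame which diagonalises $G$, with eigenvalues $g_\alpha\ge0$,
\[
\ip{\hat\Theta A}{GA}=w\sum_{\alpha\ne\beta}\frac{g_\alpha+g_\beta}2|\Theta^{\alpha\beta}|^2\le\frac w2\tr G=\frac w2(S+\mu).
\]
Next write $G=\mathring G+\mu\,\nu\otimes\nu$, where $\mathring G_{\alpha\beta}=\ip{\Ao_\alpha}{\Ao_\beta}$. Then
\[
\ip A{GA}-\varrho\ip H{GH}=|\mathring G|^2+(1-\kappa)\mu u-\kappa\mu^2 .
\]
The first inequality in \eqref{ddvv}, applied in a frame which diagonalises $\mathring G$, gives
\begin{equation}\label{wbound}
w^2\le2(S^2-|\mathring G|^2)\le2(S^2-u^2)\le4Sy .
\end{equation}
In particular $|\mathring G|^2+w^2\le S^2+\frac12w^2$. Collecting terms, and then substituting $u=S-y$ and \eqref{kappa}, we find
\begin{align}
\mathcal R&\le S^2+\tfrac12w^2+(1-\kappa)\mu u-\kappa\mu^2+\tfrac12\gamma w(3S+\mu)\notag\\
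&=\tfrac12(1-\gamma^2)w^2-(1-\kappa)\mu\big(y+\tfrac12\gamma w\big).\label{Rmid}
\end{align}
If $w=0$ we are done. Otherwise put $z=w/S$, so that $0<z\le1$ by \eqref{ddvv}. By \eqref{kappa} and \eqref{wbound},
\[
\kappa\mu\Big(y+\frac{\gamma w}2\Big)\ge(1+\gamma z)\Big(\frac14+\frac\gamma{2z}\Big)w^2\ge\frac{(1+\gamma)(1+2\gamma)}4\,w^2 .
\]
The first term of \eqref{Rmid} is thus at most $\frac{2(1-\gamma)}{1+2\gamma}\kappa\mu(y+\frac12\gamma w)$, and the result follows.
\end{proof}

Equality holds when $\Ao_\nu=a(e_1\otimes e_1-e_2\otimes e_2)$ and the only other component of $\Ao$ is $a(e_1\otimes e_2+e_2\otimes e_1)$. So \eqref{adm} is the exact range in which the reaction terms have the right sign.

\section{Preservation of curvature pinching}

The estimates for the gradient terms are algebraic. In the next two lemmas $\Theta$ is any tensor with $|\Theta|\le1$, we write $\varrho$ for $\varrho_\Theta$, and $D$ is any totally symmetric normal-valued three-tensor standing in for $\nabla A$. The derivative of $\varrho$ is then the linear function of $D$ given by
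\begin{equation}\label{drho}
\nabla_k\varrho=\frac2{|H|^2}\ip{W}{D_k},\qquad W=LA-\varrho Hg=L\Ao-\frac\kappa nHg .
\end{equation}
As in \cite{H84}, decompose $D=\mathring D+E$, where $\mathring D$ is trace free and
\[
E_{ijk}=g_{ij}\xi_k+g_{jk}\xi_i+g_{ki}\xi_j,\qquad\nabla H=(n+2)\xi .
\]

\begin{lemma}\label{grad1}
Let $b=3-(n+2)\varrho$ and $(\xi\wedge\xi)^{\alpha\beta}_{ij}=\xi^\alpha_i\xi^\beta_j-\xi^\alpha_j\xi^\beta_i$. Then
\begin{equation}\label{Qsplit}
\mathcal Q=\sum_k\ip{L\mathring D_k}{\mathring D_k}+(n+2)\big(b|\xi|^2+\gamma\ip\Theta{\xi\wedge\xi}\big).
\end{equation}
If $b>\gamma\sqrt{2-2/n}$ and $\xi\ne0$, then $\mathcal Q>0$.
\end{lemma}

\begin{proof}
By the symmetry of $D$,
\[
\sum_k[D^\alpha_k,D^\beta_k]_{ij}=\ip{D^\alpha_i}{D^\beta_j}-\ip{D^\alpha_j}{D^\beta_i}.
\]
The mixed products $\ip{\mathring D^\alpha_i}{E^\beta_j}=2\sum_l\mathring D^\alpha_{ijl}\xi^\beta_l$ are symmetric in $i,j$ and drop out. Moreover
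\[
\ip{E^\alpha_i}{E^\beta_j}=(n+4)\xi^\alpha_i\xi^\beta_j+2\xi^\alpha_j\xi^\beta_i+2g_{ij}\ip{\xi^\alpha}{\xi^\beta}.
\]
Hence $\sum_k\Omega(D_k)=\sum_k\Omega(\mathring D_k)+(n+2)\,\xi\wedge\xi$ and $|E|^2=3(n+2)|\xi|^2$, which gives \eqref{Qsplit}. The last assertion follows from \eqref{Lpos} and
\[
|\xi\wedge\xi|^2=2|\xi|^4-2\sum_{i,j}\ip{\xi_i}{\xi_j}^2\le(2-2/n)|\xi|^4 .\qedhere
\]
\end{proof}

On the boundary of \eqref{opt} we have $\gamma=1$ and $b=1-\frac4n$, so the second term of \eqref{Qsplit} can be negative. In codimension two this requires $|H|$ to have a large gradient. If also $\nabla\varrho=0$, then $\mathring D$ is forced to be large enough to compensate.

\begin{lemma}\label{grad2}
Let $q=2$, $n\ge24$ and $(n+2)\varrho\le2.17$. If $\nabla\varrho=0$ and $\xi\ne0$, then $\mathcal Q>0$.
\end{lemma}

The bound on $\varrho$ includes a neighbourhood of $\varrho=\frac2n$.

\begin{proof}
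Take a normal frame with $\nu_1=\nu$, and let $\theta=2\gamma\Theta^{12}$. This is a skew matrix of operator norm at most $1$, and
\[
\ip{LB}B=|B|^2+\ip\theta{[B_1,B_2]},\qquad\gamma\ip\Theta{\xi\wedge\xi}=2\theta(\xi^1,\xi^2).
\]
Suppose that $\mathcal Q\le0$. By \eqref{Qsplit} we must have $\xi^1\ne0$ and $b\le1$, so $0.83\le b\le1$. Scale $D$ so that $v=\xi^1$ is a unit vector. Write $\xi^2=pv+z$ with $z\perp v$, and put $r=|\xi^2|$ and $\tau=-\theta(v,z)$. Then $\tau\le|z|\le r$, and \eqref{Qsplit} gives
\begin{equation}\label{bad}
0\le\frac1{n+2}\sum_k\ip{L\mathring D_k}{\mathring D_k}\le2\tau-b(1+r^2)\le\frac1b-b .
\end{equation}

We have $D_v=\mathring D_v+\xi(v)g+B$, where
\[
B_1=2v\otimes v,\qquad B_2=2p\,v\otimes v+v\otimes z+z\otimes v .
\]
Since $[B_1,B_2]=2(v\otimes z-z\otimes v)$, and since $\tau>0$ and $1+r^2\le2\tau/b$ by \eqref{bad},
\[
\ip{LB}B=4(1+r^2)-2|z|^2-4\tau\le\Big(\frac8b-4\Big)\tau-2\tau^2\le2\Big(\frac2b-1\Big)^2<4 .
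\]

By \eqref{drho}, the condition $\nabla_v\varrho=0$ says that
\[
\ip{L\Ao}{\mathring D_v+B}=\frac\kappa n\ip H{\nabla_vH}=\frac\kappa n(n+2)|H| .
\]
Here $\kappa>0$ because $b\le1$, and $\ip{L\Ao}\Ao=\frac\kappa n|H|^2$. The Cauchy--Schwarz inequality for the nonnegative form $L$, together with \eqref{bad}, now yields
\[
\sqrt{\frac{(n+2)\kappa}n}\le\sqrt{\frac1b-b}+\frac2{\sqrt{n+2}} .
\]
Put $\eta=1-b\in[0,0.17]$. Then $(n+2)\kappa/n=1+\eta-\frac2n\ge\frac{11}{12}+\eta$ and $\frac1b-b\le2.21\eta$. Hence
\[
\sqrt{\tfrac{11}{12}+\eta}-\sqrt{2.21\eta}\le\frac2{\sqrt{26}}<0.4 .
\]
The left side is decreasing in $\eta$ and exceeds $0.42$ at $\eta=0.17$. This is a contradiction.
\end{proof}

\begin{proposition}\label{preserve}
Let $(\gamma,c)$ be admissible and $c_0<c$. If $|H|>0$ and $\varrho\le c_0$ initially, then the same is true on $[0,T)$, and the estimates of Proposition \ref{deriv} hold there.
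\end{proposition}

\begin{proof}
Let $[0,t_1)$ be the largest interval on which $H$ has no zero. At a point where $\varrho<c$ and $\nabla\varrho=0$ we have $\mathcal R\le0$ by Proposition \ref{reaction}. We also have $\mathcal Q\ge0$: this follows from \eqref{Qsplit} if $\xi=0$, and from Lemma \ref{grad1} or Lemma \ref{grad2} otherwise. By \eqref{rhoevol} and the maximum principle, $\varrho\le c_0$ on $[0,t_1)$. In both cases (a) and (b) we have $c\le\frac3{n+2}$, so Proposition \ref{deriv} applies. It shows that $|H|^{-2}$ grows at most linearly, whence $t_1=T$.
\end{proof}

We now treat the case of equality in \eqref{opt}.

\begin{proposition}\label{equality}
Under the hypotheses of Theorem \ref{main}, either \eqref{opt} is strict for all $t\in(0,T)$ or $F_0$ covers a product of two round spheres.
\end{proposition}

\begin{proof}
Take $\gamma=1$, and let $t_0>0$ be so small that $|H|>0$ and $(n+2)\varrho\le2.17$ on $[0,t_0]$. We work in the region $\varrho>\frac3{2n}$, where $|W|\ge\kappa|H|/\sqrt n$ is bounded below.

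The map $D\mapsto(\ip W{D_k})_k$ has adjoint $v\mapsto\operatorname{Sym}(v\otimes W)$, and $|\operatorname{Sym}(v\otimes W)|\ge|v||W|/\sqrt3$. By \eqref{drho} we can therefore change $\nabla A$ by a symmetric tensor of size at most $C|\nabla\varrho|$ so that the condition $\nabla\varrho=0$ is met. Lemma \ref{grad2} then gives $\mathcal Q\ge-C|\nabla\varrho|$, where $C$ depends on the solution on $[0,t_0]$. With Proposition \ref{reaction} we obtain
\[
\heat\varrho\le C|\nabla\varrho|+C\big(\varrho-\tfrac2n\big)_+ .
\]
By the weak maximum principle $\varrho\le\frac2n$. By the strong maximum principle, either $\varrho<\frac2n$ everywhere at time $t_0$, or $\varrho\equiv\frac2n$ on $[0,t_0]$. If the first alternative holds for all small $t_0$, we conclude by Proposition \ref{preserve}.

In the second alternative every barrier has a local maximum at its point of contact. So $\nabla\varrho=0$ and $\mathcal Q\le\mathcal R\le0$ on $(0,t_0)$. Lemma \ref{grad2} gives $\nabla H=0$. A normal bundle of rank two with a nonzero parallel section is flat, so $\Theta=0$ and $|\nabla A|^2=\mathcal Q\le0$. By continuity this holds at $t=0$ as well. A complete submanifold with parallel second fundamental form and flat normal bundle covers a product of round spheres and an affine space \cite{Fe}. There is no affine factor since $\Sigma$ is closed, and there are exactly two spheres since $q=2$ and $\varrho\ne\frac1n$.
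\end{proof}

\section{Improvement of curvature pinching}

Suppose that \eqref{pinch} holds initially, and choose $c_0<c$ with $\varrho\le c_0$. After decreasing $\gamma$ slightly if it equals $1$, and decreasing $c$ accordingly, we may assume that $(\gamma,c)$ is admissible, $\gamma<1$ and $c_0<c$. We keep these assumptions in this section and the next.

\begin{proposition}\label{strict}
There are constants $N,\epsilon>0$ such that, on any mean curvature flow with $|H|>0$ and $\varrho\le c_0$, the function $\psi=e^{N\varrho}$ satisfies
\[
\heat\psi\le-\epsilon\Big(\frac{|\nabla A|^2}{|H|^2}+y\Big).
\]
\end{proposition}

\begin{proof}
Since $\gamma<1$, Lemmas \ref{grad1} and \ref{grad2} and \eqref{Lpos} show that $\mathcal Q(D)>0$ whenever $D\ne0$ and $\nabla\varrho=0$. The set of $(A,\Theta,D)$ with $|H|=|D|=1$, $|\Theta|\le1$ and $\varrho_\Theta\le c_0$ is compact. By homogeneity there are therefore constants $\epsilon_1,C>0$ with
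\[
\mathcal Q\ge\epsilon_1|\nabla A|^2-C|H|^2|\nabla\varrho|^2 .
\]
Proposition \ref{reaction} gives $\mathcal R\le-\epsilon_2|H|^2y$ with $\epsilon_2>0$. Inserting these bounds in \eqref{rhoevol}, and absorbing the transport term by Young's inequality, we get
\[
\heat\varrho\le-\epsilon_1\frac{|\nabla A|^2}{|H|^2}-2\epsilon_2y+N|\nabla\varrho|^2
\]
for some $N\ge1$. Passing to $e^{N\varrho}$ removes the last term.
\end{proof}

On a self-similar solution the pinching cannot improve, so the right side must vanish. This is the idea of Huisken's classification of mean convex shrinkers \cite{H90}.

\begin{proposition}\label{shrinker}
Let $M$ be a connected, properly immersed solution of $H=-\frac12x^\perp$ with $|H|>0$ and $\varrho\le c_0$. Then $M$ is a round cylinder $\Sp^{n-k}\times\R^k$ with $\frac1{n-k}\le c_0$.
\end{proposition}

\begin{proof}
Let $\mathcal L=\Delta-\frac12\nabla_{x^\top}$, so that $\mathcal L|x|^2=2n-|x|^2$. The function $\psi$ is scale invariant. Proposition \ref{strict}, applied to the flow $\sqrt{-t}\,M$, therefore gives
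\[
\mathcal L\psi\ge\epsilon\big(|\nabla A|^2/|H|^2+y\big)\ge0 .
\]
Since $\psi$ is bounded, $\psi-\delta|x|^2$ has a maximum point for each $\delta>0$. At that point $0\ge\mathcal L(\psi-\delta|x|^2)\ge\delta(|x|^2-2n)$. Letting $\delta\to0$, we see that $\psi$ attains its supremum in the compact set $\{|x|^2\le2n\}$. By the strong maximum principle $\psi$ is constant, and so $\nabla A=0$ and $y=0$.

Thus $A=A_\nu\nu$ with $\nu$ and $A_\nu$ parallel. It follows that $M$ lies in an affine $(n+1)$-plane and is a round cylinder there. On $\Sp^{n-k}\times\R^k$ we have $\varrho=\frac1{n-k}$.
\end{proof}

\section{Convergence to round cylinders}

Fix $x_0$ and $\lambda_j\to\infty$, and consider the rescaled flows
\[
F_j(\cdot,s)=\lambda_j\big(F(\cdot,T+s/\lambda_j^2)-x_0\big).
\]
The bound $\varrho\le c_0$, the estimates of Proposition \ref{deriv} and the constant $\Lambda$ are scale invariant. By \eqref{mono}, for any $s'<s''<0$,
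\begin{equation}\label{drop}
\int_{s'}^{s''}\!\!\int\Big|H_j+\frac{x^\perp}{2|s|}\Big|^2\rho_{0,0}\,ds\longrightarrow0 .
\end{equation}
We make no assumption on the rate of blow-up. Instead we prove the following.

\begin{lemma}\label{bounded}
The curvature of $F_j$ is bounded on compact subsets of $\R^{n+q}\times(-\infty,0)$, uniformly in $j$.
\end{lemma}

\begin{proof}
Suppose that $|H_j|(p_j,s_j)\to\infty$ along a subsequence, while $(x_j,s_j)$ stays in a compact set, where $x_j=F_j(p_j,s_j)$. Choose $K$, independent of $j$, with $K\ge1+|x|/2|s|$ on $B_1(x_j)\times[s_j-1,s_j]$. Let $\chi=\chi_0(|H_j|/K)$, where $\chi_0$ is smooth, takes values in $[0,1]$, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Proposition \ref{deriv} gives $|(\partial_s-\Delta)\chi|\le CK^2$.

For large $j$ we have $\chi(p_j,s_j)=1$. By \eqref{mono}, at time $s_j-\sigma$,
\[
\int\chi\,\rho_{x_j,s_j}\ge1-CK^2\Lambda\sigma .
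\]
The contribution from outside $B_1(x_j)$ is at most $2^{n/2}\Lambda e^{-1/8\sigma}$. So there is $\sigma_0\in(0,1)$, independent of $j$, such that for $0<\sigma\le\sigma_0$ the set $\{|H_j|\ge K\}\cap B_1(x_j)$ has area at least $\frac12(4\pi\sigma)^{n/2}$ at time $s_j-\sigma$. On this set $|H_j+x^\perp/2|s||\ge1$, contradicting \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Preservation of \eqref{pinch} is Proposition \ref{preserve}.

By Lemma \ref{bounded}, the area bounds given by $\Lambda$, and the compactness theorem for immersions and flows \cite{Br,Ba}, a subsequence of $F_j$ converges smoothly on compact sets to a properly immersed flow. By \eqref{drop} the limit is $\sqrt{-s}\,M$, where $M$ satisfies $H=-\frac12x^\perp$. Every component of $M$ meets $\{|x|^2\le2n\}$, as one sees at a minimum of $|x|^2$, so there are finitely many components. The inequality $|\nabla H|\le C|H|^2$ passes to the limit. Hence on each component $H$ vanishes either identically or nowhere. In the first case $A=0$ by the pinching, and the component is a plane. In the second case it is a round cylinder with $\frac1{n-k}<c$, by Proposition \ref{shrinker}.

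Suppose that no component is a cylinder. Let $R=2+\sqrt{2n}$ and $U=F_j(\cdot,-1)^{-1}(\overline B_R)$. For large $j$ the curvature is as small as we please on $U$ at time $-1$. Since $|\partial_s|H_j|^{-2}|\le C$, we may fix $j$ so that $|H_j|\le1$ on $U\times[-1,0)$. Points of $\partial U$ then stay outside $B_{R-1}$. The function $|F_j|^2+2n(s+1)$ solves the heat equation, so it is at least $(R-1)^2$ on $(\Sigma\setminus U)\times[-1,0)$. Thus only points of $U$ enter $B_1$. The curvature is therefore bounded near $(x_0,T)$, and $x_0$ is not singular. This proves that the flow has cylindrical singularities.

Finally let $c\le\frac1{n-1}$, and take $x_0$ to be a singular point. Then $M$ has a spherical component. Since $\Sigma$ is connected, the whole of $F_j(\Sigma,-1)$ converges smoothly to this sphere. At some time before $T$ we therefore have $|A|^2<\min\{\frac4{3n},\frac1{n-1}\}|H|^2$, and the flow contracts to a round point by \cite{AB}.
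\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{equality}, and then Theorem \ref{general} from a positive time with $(\gamma,c)=(1,\frac2n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case $c=\frac{4+2\gamma}{3n}$. The left side of (a) is less than $2.79$, $2.97$, $2.33$ and $1.94$ for $n=3,5,6,7$ respectively, so Theorem \ref{general} applies.

For optimality, consider $\Sp^2(\epsilon)\times\Sp^1(1)$ and $\Sp^{n-2}(\epsilon)\times\Sp^2(1)$. These have flat normal bundle, and $|A|^2/|H|^2$ tends to $\frac12$ and $\frac1{n-2}$ respectively as $\epsilon\to0$. The first is not a sphere. The second forms singularities modelled on $\Sp^{n-2}\times\R^2$.
\end{proof}

\section{A counterexample for surfaces}

\begin{proof}[Proof of Theorem \ref{counter}]
We bend $\R^3$ isometrically through a small loop. Let $\phi$ be a smooth odd function with $\phi(z)=\pi$ for $z\ge1$. Define a unit speed plane curve by $\sigma(0)=0$ and $\sigma'=-(\cos\phi,\sin\phi)$, and put $\sigma_\epsilon(z)=\epsilon\sigma(z/\epsilon)$. The first component of $\sigma_\epsilon$ is odd and the second is even. Also $\sigma_\epsilon'(0)=(-1,0)$ and $|\sigma_\epsilon(z)-(z,0)|\le C\epsilon$. On $\Sp^2\subset\R\times\R^2$ set
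\[
F_\epsilon(z,\omega)=(\sigma_\epsilon(z),\omega)\in\R^2\times\R^2 .
\]
This is an isometric immersion, so $K\equiv1$ and $|A|^2=|H|^2-2\le c|H|^2$ with $c<1$. The normal to $\Sp^2$ within the bent copy of $\R^3$ is umbilic, so the shape operators commute and $K^\perp\equiv0$. As $\epsilon\to0$, the maps $F_\epsilon$ converge uniformly to the standard embedding in $\{x_2=0\}$, and they all have the same area form.

Decrease $\delta$ so that $\delta\le10^{-3}$, and so that the Gaussian integrals of the standard sphere satisfy $\int\rho_{P,\delta}\le\frac32$ at time $0$ for all $P\in\R^4$. For small $\epsilon$ we then have, at time $0$,
\begin{equation}\label{small}
\int_{F_\epsilon}\rho_{P,\delta}<2\qquad\text{for all }P,
\end{equation}
and the image of $F_\epsilon$ has distance at least $\frac12$ from the $x_2$-axis $\ell$. Let $F$ be the flow of $F_\epsilon$. It is equivariant under orthogonal transformations of $\omega$, and under the reflection $z\mapsto-z$, $x_1\mapsto-x_1$.

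If the flow came within distance $\frac14$ of $\ell$ at a time $t\le\delta$, then \eqref{mono} would give $1\le t^{-1}e^{-1/64t}$, which is false. So it stays at distance at least $\frac14$ from $\ell$, and by symmetry its diameter is at least $\frac12$, as long as $t\le\delta$.

Suppose that $T>\delta$, and let $f=x_1\circ F$. The north pole is mapped into the $(x_1,x_2)$-plane and never meets $\ell$. Hence $f>0$ at the north pole for $t\le\delta$. On the equator $f=0$, and the other components of $F$ have vanishing derivative along the meridians because they are even in $z$. Since $F$ is an immersion, the northward derivative of $f$ on the equator never vanishes. It is negative initially, so it stays negative.

At time $\delta$, therefore, $f$ vanishes at some point $(z_0,\omega_0)$ with $0<z_0<1$. By symmetry $F(z_0,\omega_0,\delta)=F(-z_0,\omega_0,\delta)$. Call this double point $P$. Then \eqref{mono} gives $\int_{F_\epsilon}\rho_{P,\delta}\ge2$, contradicting \eqref{small}. Hence $T\le\delta$.
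\end{proof}

\end{document}
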